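# The Andrews–Keith theorem by one subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Keith proved their Schmidt-type theorem with Stockhofe's bijection, and Waldron later gave a much shorter proof by generating functions. We give a proof that needs neither: both sides arise from the same initial values by the same two-term recurrence. The same argument gives the refinement by ordered residues and Waldron's Franklin-type extension, which those authors obtain from Stockhofe's map. An independent last section gives an explicit bijection that iterates a single reflection.

## 1. The theorem and its known proofs

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is padded with zeros and identified with its Young diagram. Fix $m\ge2$ and a set $S=\{s_1<\dots<s_i\}\subseteq\{1,\dots,m\}$ with $s_1=1$, and put $s_{i+1}=m$. The *class sums* of $\lambda$ are
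$$a_r=\lambda_r+\lambda_{r+m}+\lambda_{r+2m}+\cdots\qquad(1\le r\le m).$$
Its *weight* is $\sum_{s\in S}a_s$. Its *type* is $\rho=(\rho_1,\dots,\rho_{m-1})$, where
$$\rho_j=a_j-a_{j+1}=\sum_{h\equiv j\ (\mathrm{mod}\ m)}(\lambda_h-\lambda_{h+1}).$$

A *colored part* has a size $ti+p$, with $t\ge0$ and $1\le p\le i$, and a color $j$ with $s_p\le j<s_{p+1}$. A *colored partition of $n$* is a multiset of colored parts whose sizes sum to $n$.

**Theorem 1** (Andrews–Keith [1]). *The partitions of weight $n$ and type $\rho$ in which every positive part occurs fewer than $m$ times are equinumerous with the colored partitions of $n$ that have $\rho_j$ parts of color $j$ for each $j$.*

This is Theorem 2 of the arXiv version of [1], with a misprint in the subscripts of $\rho$ corrected. We include the cases $m=2$ and $m\in S$, which were noted by Waldron [10].

### Earlier proofs

Andrews and Keith conjugate the partition and apply Stockhofe's bijection [9], following Xiong and Keith [11]. That map has two deletion stages and a reassembly stage, and its invertibility needs a separate monotonicity lemma [11, §3]. Konan [6] generalized the theorem to overpartitions and arbitrary periodic weights, using weighted words. Niu and Shi [7, §2.4] derive a bounded form of the underlying generating function from the $q$-multinomial formula for the major index.

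The simplest proof I know in the literature is Waldron's [10, §4]. It has four steps:

1. Compute the multivariate generating function of all partitions, column by column, as an infinite product.
2. Split each partition uniquely into one with multiplicities below $m$ and one with multiplicities divisible by $m$.
3. Express the generating function of the second factor as another infinite product, and cancel it.
4. Interpret the remaining product in terms of colored partitions.

For $m=2$ this factorization was used by Boulet [3].

### What is new

The contribution is the proofs, not the statements.

Section 2 proves Theorem 1 by a single subtraction of finite counts, followed by induction. It keeps two elementary facts from the earlier proofs: columns can be read as colored parts [1], and deleting $m$ equal rows respects periodic weights [3, 10]. It uses no product formula, no factorization of partitions and no power series.

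The recurrence is the sieve principle of Cohen [5] and Remmel [8], applied one condition at a time, to rows on one side and to columns on the other. In generating-function terms it is multiplication by $1-q^{ik}$, so the proof is a relative of Waldron's. The saving is that neither side, nor the set of all partitions, ever has to be enumerated. For the same reason, the argument also tracks the *order* of the colors, which the product in step 1 does not record (Section 3).

Section 4 is not needed for Theorem 1. Since the original proof is bijective, that section supplies a short bijective proof as well. No outside result is used in any of the proofs.

## 2. Proof of Theorem 1

**Colored parts are columns.** A diagram has $\lambda_h-\lambda_{h+1}$ columns of height $h$, so $\rho_j$ counts its columns of height $\equiv j\pmod m$. A column of height $tm+j$, where $s_p\le j<s_{p+1}$, contributes $ti+p$ to the weight. Identify it with the part of size $ti+p$ and color $j$. The colored partitions in the theorem are then exactly the diagrams of weight $n$ and type $\rho$ with no column height divisible by $m$.

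**The recurrence.** Fix $\rho$. Since $1\in S$, a diagram of weight $n$ has at most $n$ columns and at most $mn$ rows. For $k\ge0$ and $n\in\mathbb Z$, among all diagrams of weight $n$ and type $\rho$, let

- $R_k(n)$ count those with fewer than $m$ rows of each length $1,2,\dots,k$;
- $C_k(n)$ count those with no column of height $m,2m,\dots,km$.

Then $R_0=C_0$, as no condition is imposed. The theorem says that $R_n(n)=C_n(n)$.

Deleting $m$ consecutive rows of length $k$ lowers every class sum by $k$, since one row is lost from each class and the rows below move up $m$ places. Deleting a column of height $km$ also lowers every class sum by $k$. So either deletion preserves the type and lowers the weight by $ik$.

The diagrams counted by $R_{k-1}(n)$ but not by $R_k(n)$ have at least $m$ rows of length $k$. Deleting $m$ of these rows is a bijection onto the diagrams counted by $R_{k-1}(n-ik)$, with insertion as its inverse. The same holds for $C$, on deleting one column of height $km$. Hence, for $k\ge1$,
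$$
\begin{aligned}
R_k(n)&=R_{k-1}(n)-R_{k-1}(n-ik),\\
C_k(n)&=C_{k-1}(n)-C_{k-1}(n-ik).
\end{aligned}
$$
By induction, $R_k=C_k$ for all $k$. $\qquad\blacksquare$

## 3. The same proof gives the refinements

The *residue word* of a diagram lists its column heights modulo $m$ from left to right, with the zeros omitted.

**Theorem 2.** *Let $\beta_1,\beta_2,\ldots\in\{1,2,\dots\}\cup\{\infty\}$. Among the diagrams with given class sums $a=(a_1,\dots,a_m)$ and given residue word, the following two families are equinumerous:*

- *those with fewer than $m\beta_k$ rows of length $k$, for every $k\ge1$;*
- *those with fewer than $\beta_k$ columns of height $km$, for every $k\ge1$.*

*Proof.* Deleting $m$ rows of length $k$ lowers each of the first $k$ columns by $m$, so it preserves the residue word. So does deleting a column of height $km$.

Fix the word. Let $R_k(a)$ and $C_k(a)$ count the diagrams with class sums $a$ that satisfy the first $k$ row conditions and the first $k$ column conditions, respectively. Again $R_0=C_0$. Deleting $m\beta_k$ rows of length $k$, or $\beta_k$ columns of height $km$, shows as before that both satisfy
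$$F_k(a)=F_{k-1}(a)-F_{k-1}(a_1-k\beta_k,\dots,a_m-k\beta_k),$$
where the last term is omitted if $\beta_k=\infty$. Thus $R_k=C_k$ for all $k$. Take $k=a_1+\dots+a_m$, beyond which the conditions hold automatically. $\qquad\blacksquare$

Taking every $\beta_k=1$ gives the ordered-residue refinement that Andrews and Keith state in the remark after their proof. Forgetting the word gives Waldron's extension [10, Theorem 7]. Since all the class sums are fixed, Theorem 2 also covers arbitrary row weights of period $m$, as considered in [1, §5] and [6].

## 4. An explicit bijection

Let $\mathcal D$ be the set of partitions in which every positive part occurs fewer than $m$ times. Let $\mathcal C$ be the set of diagrams with no column height divisible by $m$. We construct a bijection $\Phi:\mathcal D\to\mathcal C$ that preserves the class sums. With the first paragraph of Section 2, this proves Theorem 1 bijectively.

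The idea of reflecting entries in their allowed intervals comes from Bender and Knuth [2] and from the lecture hall recursion of Bousquet-Mélou and Eriksson [4].

**The step.** Cut $\lambda\in\mathcal D$ as
$$\lambda=(x_0,B_1,x_1,B_2,x_2,\dots),$$
where $x_k=\lambda_{km+1}$ and each block $B_k$ has $m-1$ entries. Let $u_k$ and $l_k$ be the first and last entries of $B_k$, with one adjustment: if these are equal and positive, add $1$ to $u_k$ and subtract $1$ from $l_k$. The blocks themselves are not changed. Define
$$e=x_0-u_1,\qquad y_k=l_k+u_{k+1}-x_k,\qquad \lambda^-=(B_1,y_1,B_2,y_2,\dots).$$

**Lemma 3.** *The map $\lambda\mapsto(e,\lambda^-)$ is a bijection $\mathcal D\to\mathbb Z_{\ge0}\times\mathcal D$. If $\lambda$ has class sums $(a_1,\dots,a_m)$, then $\lambda^-$ has class sums*
$$\bigl(a_2,\ \dots,\ a_m,\ a_m-(a_1-a_2-e)\bigr).\tag{1}$$
*If $\lambda$ is nonempty, then $\lambda^-$ has fewer cells than $\lambda$.*

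*Proof.* An eventually zero integer sequence lies in $\mathcal D$ exactly when, for every $j$, we have $\lambda_j\ge\lambda_{j+1}$ and do not have $\lambda_j=\lambda_{j+m-1}>0$. Some of these conditions involve only the blocks. The others compare a single $x_k$ with the first or last entry of an adjacent block. Given the former, the latter say exactly that
$$x_0\ge u_1,\qquad l_k\ge x_k\ge u_{k+1}\quad(k\ge1).$$
For the sequence with $x_0$ omitted, the conditions are the same except that $x_0\ge u_1$ disappears. The map $x_k\mapsto y_k$ reflects the interval $[u_{k+1},l_k]$ onto itself, and $e$ records $x_0$. This proves bijectivity.

The first $m-1$ entries of (1) are clear, since each block moves up one place. The adjustments cancel in $u_k+l_k$, so $\sum_k(u_k+l_k)=a_2+a_m$. Therefore
$$\sum_{k\ge1}y_k=(a_2+a_m-u_1)-(a_1-x_0)=a_m-(a_1-a_2-e).$$

Finally, $e\le\lambda_1-\lambda_2\le a_1-a_2$, so by (1) at least $a_1-a_m$ cells are lost. For nonempty $\lambda\in\mathcal D$ we have $a_1-a_m\ge\lambda_1-\lambda_m>0$. $\qquad\blacksquare$

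Iterate the step, recording the successive values $e_1,e_2,\dots$ of $e$. Let $h_1<h_2<\cdots$ be the positive integers not divisible by $m$. Define $\Phi(\lambda)$ to be the diagram with $e_t$ columns of height $h_t$ for each $t$.

**Theorem 4.** *The map $\Phi:\mathcal D\to\mathcal C$ is a bijection that preserves the class sums.*

*Proof.* By Lemma 3 the iteration reaches the empty partition, after which it records only zeros. Every eventually zero sequence of nonnegative integers arises exactly once, by running the steps backwards from the empty partition. So $\Phi$ is a bijection.

Let $\Phi(\lambda)$ have class sums $(b_1,\dots,b_m)$. We obtain $\Phi(\lambda^-)$ from it by deleting its $e$ columns of height $1$ and lowering every other height $h_t$ to $h_{t-1}$. This amounts to deleting the top row and then some cells from rows of index divisible by $m$. So the first $m-1$ class sums become $b_2,\dots,b_m$.

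The last class sum is $\sum\lfloor h/m\rfloor$, taken over the column heights $h$. It drops by one for each column with $h\equiv1\pmod m$ and $h>1$, and there are $b_1-b_2-e$ such columns.

Thus rule (1) also takes the class sums of $\Phi(\lambda)$ to those of $\Phi(\lambda^-)$. For fixed $e$ that rule is injective. By induction on the number of cells, starting from the empty partition, $\lambda^-$ and $\Phi(\lambda^-)$ have the same class sums. Hence so do $\lambda$ and $\Phi(\lambda)$. $\qquad\blacksquare$

**Example.** Let $m=3$. Writing $e$ above each arrow,
$$(7,5,5,3,2)\xrightarrow{1}(5,5,3,2)\xrightarrow{0}(5,3,1)\xrightarrow{2}(3,1,1)\xrightarrow{1}(1,1)\xrightarrow{0}(1)\xrightarrow{1}\varnothing .$$
Since $h_1,\dots,h_6$ are $1,2,4,5,7,8$, the image has columns of heights $8,5,4,4,1$. Both diagrams have class sums $(10,7,5)$. For $S=\{1\}$ the colored partition is $3_2+2_2+2_1+2_1+1_1$, with $n=10$ and $\rho=(3,2)$.

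Stockhofe's map gives the same output on this example [7, §2.1], and I do not claim that the two maps differ as functions. The gain is a one-rule description whose invertibility is that of a reflection.
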